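\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Connected components of intersections of real quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real quadric, Harnack problem, determinantal representation}

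\begin{abstract}
Let $X$ be a nonsingular complete intersection of $r\geq 3$ real quadrics in $\P^N$. We show that the largest possible number of connected components of $X(\R)$ is $(N/r)^{r-1}$, up to a factor $C^{r}$ with $C$ an absolute constant. In particular, for each fixed $r\geq 3$ its order of growth is $N^{r-1}$, the same as that of the total Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\P^N$ be a nonsingular complete intersection of $r$ quadrics defined over $\R$, and let $B(r,N)$ be the largest number of connected components that $X(\R)$ can have. Estimating $B(r,N)$ is the quadratic case of Harnack's problem, which asks for the maximal number of components of a real variety of given multidegree.

Quadrics are special because their topology grows only polynomially with the dimension. Barvinok proved a bound of the form $N^{O(r)}$ for the sum of the Betti numbers of a set defined by $r$ quadratic conditions \cite{barvinok}. Lerario sharpened this to $O(N)^{r-1}$ for arbitrary intersections of $r$ quadrics in $\P^N(\R)$ \cite{lerario}. For nonsingular complete intersections, the exponent $r-1$ already follows from the Smith--Thom inequality.

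These estimates concern all the Betti numbers together, and they need not reflect the number of components. For two quadrics, the total Betti number can grow linearly with $N$, while the number of components stays bounded. For three quadrics, Degtyarev, Itenberg, and Kharlamov related the components of $X(\R)$ to deeply nested ovals of a plane curve, and proved
\[
 \tfrac14N^2+O(N)\;\leq\; B(3,N)\;\leq\;\tfrac38N^2+O(N)
\]
(see \cite{dik}, which also discusses two quadrics). Their lower bound uses Dixon's theorem that a nonsingular plane curve is the discriminant of a net of quadrics \cite{dixon}. There is no such theorem for hypersurfaces of higher dimension and large degree, and to our knowledge the order of growth of $B(r,N)$ has not been determined for any $r\geq4$. Products of the examples in \cite{dik} do not suffice, since each factor uses three equations and contributes only $N^2$.

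In this article, we determine the order of growth for every $r$, with constants that are uniform in $r$.

\begin{theorem}\label{t:main}
Let $3\leq r\leq N$.
\begin{enumerate}
\item The maximal number of components satisfies
\[
 \left\lfloor \frac{N}{5r}\right\rfloor^{r-1}\;\leq\; B(r,N)\;\leq\;\left(\frac{12N}{r}\right)^{r-1}.
\]

\medskip
\item There are $r-1$ quadratic equations in $\R^N$, cutting out a manifold transversally, and a quadratic function which has at least $\lfloor N/(5r)\rfloor^{r-1}$ nondegenerate local minima on this manifold.
\end{enumerate}
\end{theorem}

\noindent
The upper bound in (a) is a routine consequence of the Smith--Thom inequality; the content of the theorem lies in the lower bounds. Part (b) may be compared with the case of a quadratic function on a sphere, which has at most one local minimum that is not global \cite{martinez}.

The proof works with singular systems of quadrics, and smooths them only at the end. We construct a quadratic function on an intersection of two quadrics with quadratically many local minima, all having \emph{exactly the same value} (Proposition~\ref{p:net}). Because the values agree, several copies of this example can share a single level equation, and this proves the theorem for odd $r$. One of the two quadrics can be taken to be Lorentzian. We use this to gain one more factor of order $N$ at the cost of one more equation (Proposition~\ref{p:multiply}), which handles even $r$.

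The basic example comes from a curve with many solitary nodes inside a deep nest. The curve is built in \S\ref{s:curves}, by a variant of Hilbert's method of repeatedly degenerating onto a fixed conic \cite{hilbert}. In \S\ref{s:det} we find a real symmetric determinantal representation of this singular curve, with prescribed rank and index at the nodes. The idea of passing from deep nests to quadrics is that of \cite{dik}, but we do not use the results of that paper.

\section{Wells and pockets}\label{s:wells}

For a quadratic form $Q$, we write $Q(v,w)$ for the associated bilinear form, so $Q(v)=Q(v,v)$. A real quadratic form $J$ is \define{Lorentzian} if it is nondegenerate with exactly one negative square. We will use two standard properties of such a form. If $J(x)<0$, then $J$ is positive definite on $x^\perp$. If $J(x)=0$ and $x\neq0$, then $J\geq0$ on $x^\perp$, with equality only on multiples of $x$.

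A \define{program} with $m$ constraints in $n$ variables is a tuple $(q_0;q_1,\ldots,q_m)$ of polynomials of degree at most $2$ on $\R^n$. Write $Z=\{q_1=\cdots=q_m=0\}$, and call a point of $Z$ \define{regular} if $dq_1,\ldots,dq_m$ are linearly independent there.

\begin{definition}
A \define{well} of a program is a regular point of $Z$ at which $q_0|_Z$ has a nondegenerate local minimum with value $0$. A \define{pocket} is a compact, relatively open subset of $Z\cap\{q_0\leq0\}$ which contains a regular point where $q_0<0$.
\end{definition}

\begin{lemma}\label{l:sum}
Suppose $(q_0;q_1,\ldots,q_m)$ has $W$ wells.
\begin{enumerate}
\item For small $\eps>0$, the program $(q_0-\eps;q_1,\ldots,q_m)$ has $W$ disjoint pockets.

\smallskip
\item If $(q'_0;q'_1,\ldots,q'_{m'})$ is a program in a disjoint set of variables with $W'$ wells, then $(q_0+q_0';q_1,\ldots,q_m,q'_1,\ldots,q'_{m'})$ has $WW'$ wells.
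\end{enumerate}
\end{lemma}

\noindent
The first statement follows from the Morse lemma, and the second from the definition.

\begin{lemma}\label{l:pockets}
Suppose a program with $m$ constraints in $n$ variables has $W\geq1$ disjoint pockets, and let $N>n$. Then $B(m+1,N)\geq W$. Moreover, there is a program with $m$ constraints in $N$ variables such that all points of $Z$ are regular and $q_0|_Z$ has at least $W$ nondegenerate local minima.
\end{lemma}

\begin{proof}
Introduce variables $\tau\in\R^{N-n}$ and replace $q_0$ by $q_0+|\tau|^2$. The preimage of each pocket in the new set $Z\cap\{q_0\leq 0\}$ is again a pocket. It contains a point with $q_0=0$ and $\tau\neq0$ at which $dq_0,\ldots,dq_m$ are independent.

Enclose the pockets in bounded open sets $U_1,\ldots,U_W\subseteq\R^N$ with disjoint closures, whose boundaries miss $Z\cap\{q_0\leq0\}$. After a sufficiently small perturbation of the polynomials, the boundaries still miss this set. By the implicit function theorem, each $U_i$ still contains a common zero of $q_0,\ldots,q_m$. By Bertini's theorem, the perturbation may be chosen so that the homogenized equations define a nonsingular complete intersection in $\P^N$. Its real locus has a component inside each $U_i$.

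By Sard's theorem, we may also arrange that all points of $Z$ are regular and that $q_0|_Z$ is a Morse function. Its minimum on the compact set $U_i\cap Z\cap\{q_0\leq0\}$ is then a nondegenerate local minimum on $Z$.
\end{proof}

\section{Curves with many solitary points}\label{s:curves}

In this section we work on the cylinder $S^1\times\R$, with coordinates $(\phi,u)$. Let $\cP_d$ be the set of functions
\[
 F(\phi,u)=u^d+a_1(\phi)u^{d-1}+\cdots+a_d(\phi),
\]
where $a_i$ is a real trigonometric polynomial of degree at most $i$. A \define{solitary point} of $F$ is a nondegenerate local minimum with value $0$.

\begin{definition}\label{d:framed}
A function $F\in\cP_d$ is \define{nested} if there are continuous functions
\[
 \gamma_0<\gamma_1<\cdots<\gamma_{d-2}<0
\]
on $S^1$ such that $(-1)^{d-i}F>0$ on the graph of $\gamma_i$. It is \define{framed} if, in addition, there are a closed arc $I\subsetneq S^1$, a nonempty open arc $I'\subseteq I$, and a continuous function $\eta$ on $I$, such that
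\begin{enumerate}
\item $\gamma_{d-2}<\eta\leq0$, and $\eta$ vanishes exactly at the endpoints of $I$;
\item $F<0$ on the graph of $\eta$; and
\item $F(\phi,0)>0$ for $\phi\in I'$.
\end{enumerate}
\end{definition}

\noindent
Being framed is an open condition on $F$, since we may shrink $I'$.

Given two points $\phi_1<\phi_2$ of an open arc $I'$, we will use the auxiliary function
\begin{equation}\label{e:beta}
 \beta(\phi)=\bigl(1-\sigma-\cos(\phi-\phi_1)\bigr)\bigl(1-\sigma-\cos(\phi-\phi_2)\bigr),
\end{equation}
with $\sigma>0$ small. It has degree $2$, is negative at $\phi_1$ and $\phi_2$, and is positive outside two arbitrarily small closed subarcs of $I'$ around these points.

\begin{lemma}\label{l:step}
Let $F\in\cP_d$ be framed. Let $\Pi(u)$ be a polynomial which is positive for $u\leq0$, and let $b(\phi)$ be a trigonometric polynomial, with $\deg\Pi+\deg b\leq d$. Assume that $b>0$ outside the interior of $I$, and that there are $\phi_1<\phi_0<\phi_2$ in $I'$ with $b(\phi_1)<0$, $b(\phi_0)>0$, and $b(\phi_2)<0$. Then for small $\eps>0$, the function
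\[
 F_1=uF+\eps\,\Pi(u)\,b(\phi)\in\cP_{d+1}
\]
is framed, with closed arc $I_1=[\phi_1,\phi_2]$.
\end{lemma}

\begin{proof}
Since $\gamma_i<0$, we have $(-1)^{d+1-i}F_1>0$ on the graph of $\gamma_i$ for small $\eps$.

Extend $\eta$ by zero to $S^1$. On its graph, $uF\geq0$. Over an open neighborhood of the complement of the interior of $I$ we have $b>0$, and over the remaining compact set $uF$ has a positive lower bound. So $F_1>0$ on the whole graph of $\eta$ for small $\eps$. Once $\eps$ is fixed, we can therefore take $\gamma_{d-1}=\eta-\delta$, with $\delta>0$ small.

Choose $\kappa>0$ so that $F>0$ on $I_1\times[-\kappa,0]$. Then $\eta<-\kappa$ on $I_1$. Let $\eta_1\colon I_1\to[-\kappa,0]$ be a continuous function, independent of $\eps$, which vanishes exactly at the endpoints. On its graph, $uF\leq0$. Near the endpoints $b<0$, and elsewhere $uF$ has a negative upper bound. So $F_1<0$ on this graph for small $\eps$, and $\gamma_{d-1}<\eta_1$. Finally, $F_1(\phi,0)=\eps\Pi(0)b(\phi)$ is positive near $\phi_0$.
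\end{proof}

\begin{proposition}\label{p:curve}
For each $j\geq1$, there is a nested function in $\cP_{4j+2}$ with at least $2j^2$ solitary points in the region $u>0$.
\end{proposition}

\begin{proof}
Put $\ell=2j$. We show by induction on $i\geq0$ that there is a framed function $F$ of degree $d=\ell+2+2i$, together with numbers $c_1,\ldots,c_i>0$, such that $F$ has $i\ell$ solitary points on the circles $u=c_1,\ldots,u=c_i$. The case $i=j$ is the proposition.

The function $u^2+u+\eps\beta(\phi)$ is framed for small $\eps>0$: take $\gamma_0=-2$, $I=[\phi_1,\phi_2]$, and $\eta$ with values in $[-\frac12,0]$. Applying Lemma~\ref{l:step} $\ell$ times, with $\Pi=1$ and $b$ of the form \eqref{e:beta}, gives the case $i=0$.

For the inductive step, let $\Pi(u)=\prod_{h=1}^i(u-c_h)^2$. Choose points
\[
 \phi_1<\psi_1<\cdots<\psi_\ell<\phi_2
\]
in $I'$, and put $s(\phi)=\prod_k(1-\cos(\phi-\psi_k))$. Take $\beta$ as in \eqref{e:beta}, positive at all the $\psi_k$. Since $\deg\Pi+\deg(s\beta)\leq d$, the lemma shows that
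\[
 F_1=uF+\eps_1\Pi s\beta
\]
is framed, with arcs $I_1'\subseteq I_1=[\phi_1,\phi_2]$. The points $\psi_k$ lie in the interior of $I_1$. They do not lie in $I_1'$, because $F_1(\psi_k,0)=0$.

Now let $\beta'$ be a function of the form \eqref{e:beta} for two points of $I_1'$. It is positive at the $\psi_k$, and the lemma applies again to show that
\[
 F_2=uF_1+\eps_2\Pi s\beta'
\]
is framed. The Taylor expansion of $F_2$ at $(\psi_k,0)$ begins with
\[
 F(\psi_k,0)\,u^2+\tfrac12\eps_2\Pi(0)\beta'(\psi_k)s''(\psi_k)\,(\phi-\psi_k)^2,
\]
so these are $\ell$ new solitary points. The old solitary points survive each of the two steps. Indeed, at such a point we multiply by the positive function $u$, and add a small function vanishing there to second order.

Finally, replace $F_2(\phi,u)$ by $F_2(\phi,u-\delta)$ with $\delta>0$ small. The result is still framed, and all $(i+1)\ell$ solitary points lie on $i+1$ circles in $u>0$.
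\end{proof}

\section{Determinantal representations}\label{s:det}

Throughout this section, $F\in\cP_d$ is nested, with $M\geq5$ chosen solitary points in $u>0$. We call these points the \define{nodes}. After a rotation, none has $\phi=\pi$. Put
\[
 \theta=\tan(\phi/2),\qquad E=(1+\theta^2)u,\qquad f(\theta,E)=(1+\theta^2)^dF.
\]
Then $f$ is a polynomial, monic of degree $d$ in $E$, and the coefficient of $E^{d-i}$ has degree at most $2i$. It defines a real projective curve $C$ in the total space of $\O_{\P^1}(2)$, with a finite flat map $\pi\colon C\to\P^1$ of degree $d$. The real locus $C(\R)$ is the zero set of $F$ in the cylinder.

Each real fiber of $\pi$ has a point in each of the $d-2$ strips $\gamma_{i-1}<u<\gamma_i$. Consequently, a fiber $\theta=\theta_0$ through a node consists of that node, counted twice, and $d-2$ simple real points below it. In particular, the nodes lie in distinct fibers. Writing $t=\theta-\theta_0$, Hensel's lemma gives a factorization over the ring $\R\{t\}$ of convergent series:
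\begin{equation}\label{e:local}
 f=\bigl((E-e(t))^2+t^2h(t)\bigr)\prod_{i=1}^{d-2}(E-e_i(t)),\qquad h(0)>0,\quad e_i(0)<e(0).
\end{equation}
The nearby real fibers have $d-2$ simple real points and two conjugate non-real points. Hence $f$ is squarefree, and $C$ is reduced.

Every irreducible component of $C_\C$ contains a smooth real point of $C$. Otherwise, the description of these fibers shows that the components without such a point would together be defined by a real factor of $f$ of degree $2$ in $E$, containing both branches at every node. The discriminant of this factor would be a nonzero polynomial of degree at most $4$ with $M\geq5$ roots.

Let $\cN$ be a real line bundle on $C$ with an isomorphism $\mu\colon\cN^{\otimes2}\to\O_C$. Its \define{sign} at a real point is the sign of $\mu(v\otimes v)$, for $v$ a nonzero real vector in the fiber. This is a locally constant function on $C(\R)$. The following lemma is proved by a standard divisibility argument; compare \cite{hanselka}, where it is used to construct definite representations.

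\begin{lemma}\label{l:signs}
Every locally constant function $\sigma\colon C(\R)\to\{\pm1\}$ is the sign of some pair $(\cN,\mu)$.
\end{lemma}

\begin{proof}
Removing two general conjugate fibers of $\pi$, we get an affine open subset of $C$ containing $C(\R)$ and all singular points. By the Stone--Weierstrass theorem, it carries a real regular function $g$ with sign $\sigma$ on $C(\R)$. After adding a small constant, $g$ is nonzero at the singular points and does not vanish identically on any component. Thus $\Div g=D+\overline D$, for a divisor $D$ supported on smooth points of $C_\C$.

Choose a sum $P$ of smooth real points so that $D+P$ has even degree on each component. Line bundles of degree zero on each component form a connected commutative complex Lie group, which is divisible. So $D+P=2D'+\Div k$, where $D'$ is supported on smooth points and $k$ is a rational function on $C_\C$, invertible at the singular points. Then
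\[
 \Div\bigl(g/(k\overline k)\bigr)=2(D'+\overline{D'}-P).
\]
Take $\cN=\O_C(D'+\overline{D'}-P)$, and let $\mu$ be multiplication by $g/(k\overline k)$. The sign equals $\sigma$ at the real singular points and at general smooth real points, hence everywhere.
\end{proof}

\begin{proposition}\label{p:det}
There are a Lorentzian form $J$ on $\R^d$ and a real symmetric matrix $H(\theta)=H_0+\theta H_1+\theta^2H_2$ with the following property. Near each of at least $M-2$ nodes, there is a real analytic change of basis, depending on $(\theta,E)$, which takes $EJ-H(\theta)$ to
\[
 \operatorname{diag}\bigl(\lambda(\theta,E),\,-1,\,1,\ldots,1\bigr),
\]
where $\lambda$ has a nondegenerate local minimum with value $0$ at the node.
\end{proposition}

\begin{proof}
We construct an orthogonal vector bundle on $\P^1$, describe it near the nodes, and then modify it to make it trivial.

\smallskip
\emph{The bundle.} Apply Lemma~\ref{l:signs} with $\sigma=(-1)^{d-i}$ in the strip $\gamma_{i-1}<u<\gamma_i$, and $\sigma=1$ outside these strips. Taking the coefficient of $E^{d-1}$ defines a map
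\[
 \tau\colon\pi_*\O_C=\bigoplus_{i=0}^{d-1}\O(-2i)\to\O(2-2d).
\]
Equivalently, $\tau(v)$ is the sum of the residues of $v\,dE/f$ at the roots of $f$. The pairing $\tau(vv')$ is perfect, since its matrix in the basis $1,E,\ldots,E^{d-1}$ is anti-triangular with ones on the antidiagonal. Locally over $\P^1$, the bundle $\cN$ is trivial and $\mu$ is multiplication by a unit. Therefore
\[
 V=(\pi_*\cN)(d-1)
\]
carries a perfect symmetric pairing $\langle v,v'\rangle=\tau(\mu(v\otimes v'))$ with values in $\O$. Multiplication by $E$ gives a self-adjoint map $Y\colon V\to V(2)$, with characteristic polynomial $f$.

\smallskip
\emph{The local form.} At the fiber through a node, the factorization \eqref{e:local} splits $V\otimes\R\{t\}$ into $Y$-stable orthogonal summands. On the summand belonging to $E-e_i(t)$, the pairing has the sign of $\sigma\,\partial f/\partial E$ at the corresponding root. This is positive, by the choice of $\sigma$.

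The remaining summand is free of rank one over the local ring
\[
 \R\{t\}[z]/(z^2+t^2h(t)),
\]
where $z$ acts as $Y-e(t)$. After choosing a generator, $\langle v,v'\rangle$ is the coefficient of $z$ in $\kappa vv'$, for a unit $\kappa$. Since $\sigma=1$ at the node and $e(0)>e_i(0)$ for all $i$, this unit is positive at the node. It is therefore a square, and by changing the generator we may assume $\kappa=1$. In the basis $v_1=1$, $v_2=z$, we then have
\begin{equation}\label{e:block}
\begin{gathered}
 \langle v_1,v_1\rangle=\langle v_2,v_2\rangle=0,\qquad \langle v_1,v_2\rangle=1,\\
 zv_1=v_2,\qquad zv_2=-t^2h\,v_1.
\end{gathered}
\end{equation}
In particular, the pairing is Lorentzian on this real fiber of $V$, and so on all real fibers.

\smallskip
\emph{Making the bundle trivial.} By a \define{flip} at a node, we mean the modification of $V$ over $\theta_0$ which replaces $v_1,v_2$ by $tv_1,t^{-1}v_2$ and keeps the other summands. By \eqref{e:block}, the new bundle again has a perfect pairing, and $Y$ still maps it to its twist by $\O(2)$. Flips at distinct nodes are independent. We claim that at most two flips make $V$ trivial.

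Let $V'$ be obtained from $V$ by any set of flips, and split it as a sum of real line bundles. The sum of those of positive degree is totally isotropic, because $\O(a)\otimes\O(a')$ has no nonzero map to $\O$ when $a+a'>0$. Since the real fibers are Lorentzian, there is at most one such summand. As $V'$ is self-dual, it is either trivial or isomorphic to
\[
 \O(a)\oplus\O^{d-2}\oplus\O(-a),\qquad a\geq1.
\]
In the latter case $a\leq2$. Otherwise $Y$ would preserve the isotropic line $\O(a)$, for degree reasons. But $f$ is squarefree, and an eigenvector for a simple eigenvalue of a self-adjoint operator is never isotropic. So every line subbundle of $V'$ has degree at most $2$.

Suppose $V$ is not trivial, and let $L$ be its positive summand, of degree $a\in\{1,2\}$. We follow the saturation of $L$ under flips. At a node, write a local generator of $L$ as $\alpha_1v_1+\alpha_2v_2+v'$, with $v'$ in the positive definite part. Isotropy says
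\[
 2\alpha_1\alpha_2+\langle v',v'\rangle=0.
\]
If $\alpha_1(0)\neq0$, the flip lowers the degree of $L$ by one. If $\alpha_1(0)=0$, then $v'(0)=0$, so $\alpha_2(0)\neq0$ and $t^2$ divides $\alpha_1$; in this case the flip raises the degree by one. Since the degree can never exceed $2$, at most one node is of the second kind.

Flip $a$ nodes of the first kind, so that $L$ becomes an isotropic subbundle of degree $0$. A summand of positive degree would now be isotropic and orthogonal to $L$, again for degree reasons. In Lorentzian fibers this forces it to equal $L$, a contradiction. The new bundle is therefore trivial, as claimed.

\smallskip
\emph{The matrices.} In a basis of global sections of this bundle, the pairing is a constant Lorentzian matrix $J$, and $\langle Y\,\cdot\,,\cdot\,\rangle$ is a symmetric matrix $H(\theta)$ of degree at most $2$. Consider $EJ-H(\theta)$ near a node which was not flipped, with $E$ now a real parameter. It is positive on the $d-2$ summands of rank one, since $E>e_i(t)$. On the last summand, by \eqref{e:block}, its matrix is
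\[
 \begin{pmatrix}-1 & E-e(t)\\ E-e(t)& t^2h(t)\end{pmatrix}.
\]
This is congruent to $\operatorname{diag}(-1,\lambda)$, with $\lambda=(E-e(t))^2+t^2h(t)$.
\end{proof}

\begin{remark}
The passage from a line bundle on $C$ to the pair $(V,Y)$ is the spectral correspondence of \cite{bnr}. A flip is a neighbor construction for quadratic lattices in the sense of Kneser. It plays the role of changing the gluing of a theta characteristic at a node, as in \cite{harris}.
\end{remark}

\section{Intersections of quadrics}\label{s:quadrics}

We now turn the matrices of \S\ref{s:det} into programs. Say that a constraint of a program is \define{Lorentzian of rank $d$} if it has the form $J(x(w))$, where $J$ is a Lorentzian form on $\R^d$ and $x\colon\R^n\to\R^d$ is an affine map which does not take the value $0$.

\begin{proposition}\label{p:net}
For each $j\geq2$, there is a program with two constraints in $8j+3$ variables which has at least $2j^2-2$ wells, and whose second constraint is Lorentzian of rank $4j+2$.
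\end{proposition}

\begin{proof}
Let $d=4j+2$, and apply Proposition~\ref{p:det} to the function from Proposition~\ref{p:curve}. Choose $c$ so large that $K=cJ+H_2$ is Lorentzian. For $w=(x,x')\in\R^d\oplus\R^d$, set
\[
 q_0=K(x')-H_0(x),\qquad q_1=2K(x,x')-H_1(x),\qquad q_2=J(x).
\]
For $\omega=(\theta,y)$, put $Q_\omega=q_0+\theta q_1+yq_2$. With $E=y-c\theta^2$, we have
\[
 Q_\omega(x,x')=\bigl(EJ-H(\theta)\bigr)(x)+K(x'+\theta x).
\]
Let $\omega_0$ correspond to one of the nodes given by Proposition~\ref{p:det}. Near $\omega_0$, there is an analytic basis in which
\[
 Q_\omega=\operatorname{diag}\bigl(\lambda(\omega),-1,-1,1,\ldots,1\bigr).
\]
Let $w(\omega)$ be the first vector of this basis, and write $Q=Q_{\omega_0}$ and $w_0=w(\omega_0)$. Then $w_0$ spans the kernel of $Q$. It has the form $(\xi,-\theta_0\xi)$ with $\xi\neq0$, so distinct nodes give non-proportional vectors.

For a direction $\delta=(\delta_1,\delta_2)$, let $q_\delta=\delta_1q_1+\delta_2q_2$, and let $w_\delta$ be the derivative of $w(\omega)$ at $\omega_0$ in this direction. The linear form $Q_\omega(w(\omega),\cdot\,)$ vanishes to second order at $\omega_0$, so
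\begin{equation}\label{e:diff}
 q_\delta(w_0,\cdot\,)=-Q(w_\delta,\cdot\,).
\end{equation}
Evaluating at $w_0$ shows that $q_1(w_0)=q_2(w_0)=0$, and hence also $q_0(w_0)=0$. Expanding $\lambda(\omega)=Q_\omega(w(\omega))$ and using \eqref{e:diff} again gives
\[
 \lambda(\omega_0+s\delta)=s^2\bigl(Q(w_\delta)+2q_\delta(w_0,w_\delta)\bigr)+O(s^3)=-s^2Q(w_\delta)+O(s^3).
\]
Since $\lambda$ has a nondegenerate minimum, the vectors $w_\delta$ form a plane on which $Q$ is negative definite. By \eqref{e:diff}, the differentials $dq_1$ and $dq_2$ are independent at $w_0$, and their common kernel $T$ is the $Q$-orthogonal complement of this plane. As $Q$ has exactly two negative squares, it is positive definite on $T/\R w_0$.

Choose a linear form $v$ on $\R^d$ which is nonzero on all the vectors $\xi$. Restrict $q_0,q_1,q_2$ to the affine hyperplane $v(x)=1$, of dimension $2d-1=8j+3$, and scale each $w_0$ to lie in it. The hyperplane is transverse to $\R w_0\subseteq T$, so $w_0$ is a regular point. On $\{q_1=q_2=0\}$ we have
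\[
 q_0(w)=Q(w)=Q(w-w_0),
\]
and it follows that $w_0$ is a well.
\end{proof}

The next proposition is what allows an even number of quadrics.

\begin{proposition}\label{p:multiply}
Suppose a program with $m$ constraints in $n$ variables has $W$ wells, and its last constraint is Lorentzian of rank $d$. Then for every $L\geq1$ there is a program with $m+1$ constraints in $n+d+L$ variables which has $WL$ disjoint pockets.
\end{proposition}

\begin{proof}
Write $q_m=J(x)$, with $x=x(w)$. Near a well $p$, the set $\{q_1=\cdots=q_{m-1}=0\}$ is a manifold. By the Morse lemma, it has local coordinates $(q_m,\zeta)$ centered at $p$ in which $q_0=|\zeta|^2+O(q_m)$. Choose disjoint closed coordinate boxes $D_p$ around the wells. After multiplying $q_0$ by a small constant $\kappa>0$, we have
\begin{equation}\label{e:box}
 \bigl|\,q_0-\kappa|\zeta|^2\,\bigr|\leq\tfrac14|q_m|\qquad\text{on each }D_p.
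\end{equation}

Introduce variables $v\in\R^d$ and $z\in\R^L$, and put $\alpha_k=4Lk$ for $1\leq k\leq L$. The new constraints are
\begin{equation}\label{e:constraints}
 q_1=\cdots=q_{m-1}=0,\qquad J(x)+|z|^2=0,\qquad J(x,v)=\sum_k\alpha_kz_k^2,
\end{equation}
and the new objective function is
\[
 G=q_0+J(v)+\sum_k\bigl((\alpha_k^2+1)z_k^2-2\eps z_k\bigr)+\tfrac12\eps^2,
\]
with $\eps>0$ small. Let $S_p$ be the set of solutions of \eqref{e:constraints} with $w\in D_p$ and $G\leq0$. We show that $S_p$ is a disjoint union of $L$ pockets.

First, $z\neq0$ on $S_p$. Indeed, if $z=0$, then $J(x)=J(x,v)=0$, so $J(v)\geq0$ and $G\geq\eps^2/2$. We may therefore define continuous functions
\[
 \bar\alpha=\frac{\sum_k\alpha_kz_k^2}{|z|^2}\qquad\text{and}\qquad v'=v+\bar\alpha x.
\]
By \eqref{e:constraints}, we have $J(x)<0$ and $J(x,v')=0$. Hence $J(v')\geq0$ and $J(v)=J(v')-\bar\alpha^2|z|^2$. This gives
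\begin{equation}\label{e:G}
 G=q_0+J(v')+|z|^2+\sum_k\bigl((\alpha_k-\bar\alpha)^2z_k^2-2\eps z_k\bigr)+\tfrac12\eps^2.
\end{equation}

Since $|q_m|=|z|^2$, combining \eqref{e:box} and \eqref{e:G} shows that
\[
 \kappa|\zeta|^2+J(v')+\tfrac34|z|^2+\tfrac12\eps^2\leq2\eps\sqrt L\,|z|\qquad\text{on }S_p.
\]
It follows that $\eps/(4\sqrt L)\leq|z|\leq3\eps\sqrt L$, and that $\zeta$ and $q_m$ are $O(\eps)$. For small $\eps$, the point $w$ thus stays in the interior of $D_p$, so $S_p$ is open in the set of all solutions of \eqref{e:constraints} with $G\leq0$. Moreover, $x$ stays in a compact subset of $\{J<0\}$, and $J(v')$ is bounded. Since $J$ is positive definite on $x^\perp$, the vectors $v'$ and $v$ are bounded. So $S_p$ is compact.

Next, suppose $|\alpha_k-\bar\alpha|\geq2L$ for all $k$. Then each term of the sum in \eqref{e:G} is at least $-\eps^2/(4L^2)$, while $q_0+J(v')+|z|^2\geq0$. This gives $G\geq\eps^2/4$. Therefore $S_p$ is the disjoint union of the open and closed subsets
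\[
 S_{p,k}=S_p\cap\{|\bar\alpha-\alpha_k|<2L\},\qquad 1\leq k\leq L.
\]

Finally, fix $k$ and consider the point with
\[
 \zeta=0,\quad q_m=-\eps^2,\quad z_k=\eps,\quad z_l=0\ \ (l\neq k),\quad v=-\alpha_kx.
\]
It satisfies \eqref{e:constraints}, with $\bar\alpha=\alpha_k$ and $v'=0$, and $G\leq-\eps^2/4$ by \eqref{e:box} and \eqref{e:G}. It is a regular point: the first $m$ constraints do not involve $v$ and have independent derivatives in $w$, and the last has nonzero derivative in $v$. So $S_{p,k}$ is a pocket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We begin with the lower bounds. Let $j=\lfloor N/(5r)\rfloor$. If $j\leq1$, it is enough to apply Lemma~\ref{l:pockets} to the program $(-1;w_1,\ldots,w_{r-1})$ on $\R^{r-1}$, which has one pocket.

Assume $j\geq2$, and let $k=\lfloor(r-1)/2\rfloor$. Since $2j^2-2\geq j^2$, Proposition~\ref{p:net} and Lemma~\ref{l:sum}(b) give a program with $2k$ constraints in $k(8j+3)$ variables, having $j^{2k}$ wells. Its last constraint is Lorentzian of rank $4j+2$. If $r=2k+1$, apply Lemma~\ref{l:sum}(a). If $r=2k+2$, apply Proposition~\ref{p:multiply} with $L=j$, which adds $5j+2$ variables. In either case we obtain a program with $r-1$ constraints and $j^{r-1}$ disjoint pockets. Because $8j+3<10j$ and $5j+2<10j$, it has fewer than $5jr\leq N$ variables. Lemma~\ref{l:pockets} now gives (b) and the lower bound in (a).

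For the upper bound, let $n=N-r$. The Euler characteristic of $X(\C)$ is
\[
 \chi=2^r\,[h^n]\frac{(1+h)^{N+1}}{(1+2h)^r}=2^r\,[t^n]\frac1{(1-t^2)^2(1+t)^{r-2}},
\]
where the second expression comes from substituting $h=t/(1-t)$ in the residue formula for the coefficient. The coefficients of the last series are bounded in absolute value by those of $(1-t)^{-r}$, so $|\chi|\leq2^r\binom{N-1}{r-1}$. The cohomology of $X(\C)$ is torsion-free, and outside the middle degree its Betti numbers are those of $\P^n$. By the Smith--Thom inequality, the total mod $2$ Betti number of $X(\R)$ is at most that of $X(\C)$. Hence
\[
 B(r,N)\leq2^r\binom{N-1}{r-1}+2N.
\]
For $r\geq3$ we have $2^r\leq(\sqrt8)^{r-1}$ and $\binom{N-1}{r-1}\leq(3eN/(2r))^{r-1}$, so the first term is at most $(11.6\,N/r)^{r-1}$. The second is at most $(3N/r)^{r-1}$. Since $11.6^2+3^2<12^2$, the sum is at most $(12N/r)^{r-1}$.
\end{proof}

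\section{Examples}\label{s:examples}

\begin{example}
The simplest input for Proposition~\ref{p:multiply} is the function $q_0=1-w_1$ on the circle $w_1^2+w_2^2=1$. It has one well, and its constraint is Lorentzian of rank $3$. The output, after Lemma~\ref{l:pockets}, is an intersection of three quadrics in $\P^{L+6}$ with $L$ components. This is only linear in the dimension. The curve of \S\ref{s:curves} is what supplies the missing factor of $N$.
\end{example}

\begin{example}
The first new case is that of four quadrics. Apply Proposition~\ref{p:multiply} with $L=6j$ to the program of Proposition~\ref{p:net}. The result has $18j+5$ variables, so
\[
 B(4,18j+6)\geq12j(j^2-1)\qquad(j\geq2).
\]
By Lemma~\ref{l:pockets}, the same bound holds in all larger dimensions. Together with the upper bound from the proof of Theorem~\ref{t:main}, this gives
\[
 \tfrac1{486}N^3-O(N^2)\;\leq\; B(4,N)\;\leq\;\tfrac83N^3.
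\]
We have not tried to optimize the constants. The precise asymptotics of $B(r,N)$ for fixed $r\geq3$ are not determined here.
\end{example}

\end{document}
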